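\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HB}{\mathbb{B}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\allowdisplaybreaks

\begin{document}

\title[Null boundary controllability from measurable sets]{Null boundary controllability from measurable sets\\ for parabolic equations with inverse\\ square infinite potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

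\begin{abstract}
We study heat equations on a bounded $C^{1,1}$-domain $\Omega\subseteq\R^n$ with lower-order terms and with the potential $\sigma d^{-2}$, where $d$ is the distance to $\partial\Omega$.
Null controllability from the boundary was known for convex $\Omega$, controls acting on the whole boundary, and $-\frac34<\sigma<0$; for localized controls, only approximate controllability was known.
We prove null controllability, with bounded Dirichlet controls, (i) from every subset of $(0,T)\times\partial\Omega$ of positive measure, (ii) with no geometric condition on $\Omega$, and (iii) for every $\sigma\leq\frac14$, the critical Hardy constant included.
We also determine the order of the control cost as $T\searrow0$ and as $\sigma\nearrow\frac14$.
The proof rests on a Carleman estimate that stops short of the boundary, together with a Remez inequality for the weighted Neumann trace.

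\smallskip
\noindent\textbf{Keywords.} Null control, parabolic equations, singular potentials, Carleman estimates, propagation of smallness, measurable sets.
\end{abstract}

\maketitle

\section{Introduction}

The following hypothesis is in force in the whole paper.

\begin{assumption}\label{ass.domain}
$\Omega$ is a bounded domain in $\R^n$, $n\geq1$, whose boundary $\Gamma$ is of class $C^{1,1}$.
The distance to $\Gamma$ is denoted $d_\Gamma$.
Subsets of $\Gamma$ and of $\R\times\Gamma$ are measured by surface measure (on $\Gamma$, this is the counting measure if $n=1$).
\end{assumption}

We wish to steer solutions of
\begin{equation}\label{eq.0}
-\partial_t v+\Big(\Delta+\frac{\sigma}{d_\Gamma^2}\Big)v+Y\cdot\nabla v+Wv=0\qquad\text{on }(0,T)\times\Omega
\end{equation}
by acting on their Dirichlet data.
The control is thus applied exactly where the potential is as strong as the Laplacian.

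Enciso, Shao, and Vergara \cite{ESV} proved that \eqref{eq.0} is null controllable if $\Gamma$ is convex, the control acts on all of $\Gamma$, and $-\frac34<\sigma<0$.
Shao and Vergara \cite{SV} then treated nonconvex domains, controls on any open part of $\Gamma$, and $-\frac34<\sigma<\frac14$, but obtained only approximate controllability.
They left open three questions about null controllability: whether convexity can be dropped, whether the control can be localized, and whether $\sigma$ can be positive.

We answer all three affirmatively.
In fact, the control region only needs to have positive measure in $(0,T)\times\Gamma$, and $\sigma$ can be any number not exceeding $\frac14$.

\subsection{Boundary asymptotics}

For $\sigma>\frac14$, the quadratic form of $-\Delta-\sigma d_\Gamma^{-2}$ is unbounded from below.
We allow all other values.

\begin{assumption}\label{ass.sigma}
We assume $\sigma\leq\frac14$, and we write $\sigma=\kappa(1-\kappa)$ with $\kappa\leq\frac12$.
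\end{assumption}

Near $\Gamma$, solutions have a Neumann branch $d_\Gamma^{1-\kappa}$ and a Dirichlet branch $d_\Gamma^\kappa$.
When $\sigma=\frac14$, the latter is replaced by $d_\Gamma^{1/2}\log(1/d_\Gamma)$.

\begin{definition}\label{def.traces}
Let $\Delta_\sigma:=\Delta+\sigma d_\Gamma^{-2}$. For $\sigma<\frac14$, we use the traces of \cite{ESV,SV}:
\[
\mc D_\sigma v:=\lim_{d_\Gamma\searrow0}d_\Gamma^{-\kappa}v,\qquad
\mc N_\sigma u:=\lim_{d_\Gamma\searrow0}d_\Gamma^{2\kappa}\nabla d_\Gamma\cdot\nabla(d_\Gamma^{-\kappa}u),
\]
and we set $c_\sigma:=1-2\kappa=\sqrt{1-4\sigma}$. For $\sigma=\frac14$, we set $c_\sigma:=1$ and
\[
\mc D_\sigma v:=\lim_{d_\Gamma\searrow0}\frac{v}{d_\Gamma^{1/2}\log(1/d_\Gamma)},\qquad
\mc N_\sigma u:=\lim_{d_\Gamma\searrow0}d_\Gamma^{-1/2}u.
\]
\end{definition}

\subsection{Main results}

Our lower-order coefficients are the following.

\begin{definition}\label{def.Z}
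We write $(Y,W)\in\mc Z$ if $Y:\Omega\to\R^n$ and $W:\Omega\to\R$ are such that $Y$, $d_\Gamma\nabla\cdot Y$, and $d_\Gamma W$ lie in $L^\infty(\Omega)$.
We let $M$ be an upper bound for $|\sigma|$ and for the $L^\infty$-norms of these three quantities.
\end{definition}

This includes the setting of \cite{SV}, where $Y$ is $C^1$ and $d_\Gamma W$ is bounded.

\begin{theorem}\label{T.null}
Suppose Assumptions \ref{ass.domain} and \ref{ass.sigma} hold, and let $(Y,W)\in\mc Z$.
Let $T>0$, and let $E\subseteq(0,T)\times\Gamma$ be measurable with $|E|>0$.
Then there is $K>0$ with the following property.
For every $v_0\in L^2(\Omega)$, there is $v_d\in L^\infty((0,T)\times\Gamma)$, vanishing outside $E$, such that
\begin{equation}\label{eq.K}
\|v_d\|_{L^\infty}\leq K\|v_0\|_{L^2(\Omega)},
\end{equation}
and such that the solution of \eqref{eq.0} with $v(0)=v_0$ and $\mc D_\sigma v=v_d$ satisfies $v(T)=0$.

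If $\sigma<\frac14$, the same holds with $H^{-1}(\Omega)$ in place of $L^2(\Omega)$.
\end{theorem}

The condition $|E|>0$ is clearly necessary.
Let $K(E)$ be the infimum of the admissible constants in \eqref{eq.K}.
For product sets, we have matching bounds.

\begin{theorem}\label{T.cost}
In the setting of Theorem \ref{T.null}, let $\omega\subseteq\Gamma$ be measurable with $|\omega|\geq\gamma>0$.
There are $c,C,T_0>0$, depending only on $\Omega$, $M$, $\gamma$, such that
\[
c_\sigma^{-1}e^{c/T}\leq K\big((0,T)\times\omega\big)\leq c_\sigma^{-1}e^{C/T},\qquad0<T\leq T_0.
\]
\end{theorem}

The cost was known to blow up as $\sigma\nearrow\frac14$ in one dimension \cite{Biccari}.
Theorem \ref{T.cost} shows that the rate is exactly $(1-4\sigma)^{-1/2}$.
The blow-up thus reflects only the normalization of $\mc D_\sigma$, and it does not obstruct control at $\sigma=\frac14$.

Since $L^2(\Omega)$ is dense in $H^{-1}(\Omega)$, the next statement contains the main theorem of \cite{SV}.

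\begin{corollary}\label{C.approx}
In the setting of Theorem \ref{T.null}, let $v_T\in L^2(\Omega)$ and $\epsilon>0$.
Then there is a bounded control vanishing outside $E$ for which $\|v(T)-v_T\|_{L^2(\Omega)}\leq\epsilon$.
\end{corollary}

\begin{remark}
As in \cite{ESV,SV}, the coefficients do not depend on time.
Our proof uses this essentially, and we make no claim for time-dependent $Y$, $W$.
\end{remark}

\subsection{Well-posedness}

Solutions of \eqref{eq.0} with nonzero Dirichlet data are understood by transposition; see Definition \ref{def.dual}.
For $-\frac34<\sigma<\frac14$, they are the solutions of \cite{ESV,SV}.
For $\sigma\leq-\frac34$, the Dirichlet branch is not square integrable, so we only ask that $v(t)\in L^2_{\mathrm{loc}}(\Omega)$.
This is enough for the control problem.

\subsection{Ideas of the proof}

After dividing by $d_\Gamma^{1-\kappa}$, the adjoint equation becomes a degenerate equation whose boundary values are the Neumann trace.
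Analyticity in time lets us lift its solutions to solutions of an elliptic equation on $\R\times\Omega$, in the spirit of \cite{LO,Lin,LR}.
The main task is to propagate smallness for this elliptic equation from a measurable part of the boundary (Theorem \ref{T.UC}).

The Carleman estimates of \cite{ESV,SV} extend up to $\Gamma$, where the sign of $\sigma$ matters.
Ours, with large parameter $\tau$, is only used where $d_\Gamma\gtrsim\tau^{-1}$.
There, a logarithmic term in the weight absorbs all critically singular coefficients, whatever their sign.
The price is a cutoff error in a layer of width comparable to $\tau^{-1}$.
Across this layer the weight varies by a bounded factor, so a compactness argument is enough to absorb the error.
This yields a H\"older stability estimate for the Cauchy problem that is uniform over all small scales.

To reach measurable sets, we prove a doubling inequality at boundary points, using a frequency function as in \cite{GL,AE} with a polynomial weight as in \cite{Kukavica}.
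We then run, on the boundary, the induction on the doubling index of Logunov and Malinnikova \cite{Logunov,LM}.
Finally, observability follows from the telescoping method of \cite{Miller,PW,AEWZ}.

\subsection{Previous results}

In one dimension, null controllability from the singular endpoint was obtained by spectral methods in \cite{Gueye,Biccari}.
In higher dimensions, Biccari and Zuazua \cite{BZ} proved null controllability for $-\partial_t+\Delta_\sigma$ with interior controls.
To our knowledge, the best results on boundary control of \eqref{eq.0} are those of \cite{ESV,SV} described above.
For the corresponding wave equations, see \cite{JS}.

Boundary control from measurable sets has been studied for nonsingular equations.
It was obtained in \cite{AEWZ,EMZ} under analyticity assumptions.
Chen, Liu, and Liu \cite{CLL} recently proved it for the heat equation on $W^{2,\infty}$-manifolds, with $L^2$-observations, using the elliptic estimates of Burq and Zuily \cite{BuZu}.
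These works concern uniformly elliptic operators with bounded coefficients.
Interior observation from measurable sets with time-dependent potentials is treated in \cite{WZ}.

Liu and Wu \cite{LW} have recently used a Carleman estimate cut off at distance comparable to $\tau^{-1}$ from the boundary, to prove interior spectral inequalities for operators $-\nabla\cdot(d_\Gamma^\alpha A\nabla)$.
This is close in spirit to the half of Proposition \ref{P.cross} that propagates smallness toward the boundary.

\subsection{Outline of the paper}

Section \ref{S.wp} contains the well-posedness and boundary regularity theory.
The Carleman estimate and the resulting stability estimates are in Section \ref{S.carleman}.
Section \ref{S.uc} proves propagation of smallness from measurable sets, and Section \ref{S.control} deduces the main results.

\section{Well-Posedness}\label{S.wp}

Unless stated otherwise, the constants $C$, $c$, $r_0$, and those implied by $\lesssim$, $\simeq$, $O(\cdot)$, depend only on $\Omega$ and $M$.
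The small radius $r_0$ will be decreased finitely many times.
Set $X:=-Y$ and $V:=W-\nabla\cdot Y$. We consider two mutually dual problems.

\begin{problem}[O]
Given $u_T$, find $u$ with
\[
(\partial_t+\Delta_\sigma+X\cdot\nabla+V)u=0,\qquad u(T)=u_T,\qquad\mc D_\sigma u=0.
\]
\end{problem}

\begin{problem}[C]
Given $v_0$ and $v_d$, find $v$ satisfying \eqref{eq.0}, $v(0)=v_0$, and $\mc D_\sigma v=v_d$.
\end{problem}

\subsection{Preliminaries}

Since $\Gamma$ is $C^{1,1}$, so is $d_\Gamma$ near $\Gamma$.
Fix a small $d_0>0$ and $y\in C^{1,1}(\bar\Omega)$ with $y=d_\Gamma$ on $\{d_\Gamma\leq d_0\}$ and $y\geq d_0$ elsewhere. Set
\[
a:=2-2\kappa\geq1,\qquad\mc H:=L^2(\Omega,y^adx),\qquad\mc V:=\{\phi\in\mc H\cap H^1_{\mathrm{loc}}(\Omega):|\nabla\phi|\in\mc H\},
\]
and write $\|\cdot\|$ for the norm of $\mc H$.
Since $\frac a2(\frac a2-1)=-\sigma$, we have
\begin{align*}
L\phi&:=y^{-a/2}(\Delta_\sigma+X\cdot\nabla+V)(y^{a/2}\phi)=y^{-a}\nabla\cdot(y^a\nabla\phi)+X\cdot\nabla\phi+V_y\phi,\\
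V_y&:=V+\sigma(d_\Gamma^{-2}-y^{-2}|\nabla y|^2)+\tfrac a2y^{-1}(\Delta y+X\cdot\nabla y).
\end{align*}
In particular, $|X|\lesssim1$ and $|V_y|\lesssim y^{-1}$.

\begin{lemma}\label{L.hardy}
$C_0^\infty(\Omega)$ is dense in $\mc V$, and
\begin{equation}\label{eq.hardy}
\int_\Omega y^{a-1}|\phi|^2\lesssim\|\phi\|\|\nabla\phi\|+\|\phi\|^2,\qquad\phi\in\mc V.
\end{equation}
If $\sigma<\frac14$, multiplication by $y^{a/2}$ is an isomorphism from $\mc V$ onto $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
By truncation, bounded functions are dense.
Let $\chi_\epsilon$ be $0$ for $y\leq\epsilon^2$, $1$ for $y\geq\epsilon$, and affine in $\log y$ in between.
As $a\geq1$, we have $\|\nabla\chi_\epsilon\|\to0$, so $\chi_\epsilon\phi\to\phi$ in $\mc V$ for bounded $\phi$.
Mollification then gives the density.

Integrating $\nabla\cdot(y^a|\phi|^2\nabla y)$ gives \eqref{eq.hardy}.
If $a>1$, integrating $\nabla\cdot(y^{a-1}|\phi|^2\nabla y)$ gives $y^{-1}\phi\in\mc H$, whence $y^{a/2}\phi\in H^1_0(\Omega)$.
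The inverse map is bounded by the usual Hardy inequality.
\end{proof}

We realize $-L$ on $\mc H$ as the operator associated with the form
\[
\mf a(\phi,\psi):=\int_\Omega y^a\big(\nabla\phi\cdot\nabla\bar\psi-(X\cdot\nabla\phi+V_y\phi)\bar\psi\big),\qquad\phi,\psi\in\mc V.
\]

\begin{proposition}\label{P.semigroup}
$L$ generates a semigroup $e^{\zeta L}$ on $\mc H$, holomorphic in $\operatorname{Re}\zeta>0$.
If $|\arg\zeta|\leq\frac\pi3$, and $\psi$ is a real Lipschitz function with $|\nabla\psi|\leq\lambda$, then
\begin{equation}\label{eq.davies}
\|e^\psi e^{\zeta L}\phi_0\|\leq e^{C(1+\lambda^2)|\zeta|}\|e^\psi\phi_0\|.
\end{equation}
\end{proposition}

\begin{proof}
For $\phi\in\mc V$ and $w:=e^\psi\phi$, \eqref{eq.hardy} gives
\[
\mf a(\phi,e^{2\psi}\phi)=\|\nabla w\|^2+O\big((1+\lambda)\|w\|\|\nabla w\|+(1+\lambda^2)\|w\|^2\big).
\]
With $\psi=0$, this shows that $\mf a$ is closed and, after a shift, sectorial of arbitrarily small angle.
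The first claim follows; see \cite[Chapter 1]{Ouhabaz}.
For $|\vartheta|\leq\frac\pi3$, we also get $\operatorname{Re}[e^{i\vartheta}\mf a(\phi,e^{2\psi}\phi)]\geq-C(1+\lambda^2)\|w\|^2$.
Gronwall's inequality along the ray $\arg\zeta=\vartheta$ now gives \eqref{eq.davies}; this is Davies' argument \cite{Davies}.
\end{proof}

For $u_T\in L^2(\Omega)$, the solution of Problem (O) is by definition
\begin{equation}\label{eq.u}
u(t):=y^{a/2}\phi(T-t),\qquad\phi(t):=e^{tL}\phi_0,\qquad\phi_0:=y^{-a/2}u_T.
\end{equation}
By Lemma \ref{L.hardy}, this is the semigroup solution of \cite{SV} when $\sigma<\frac14$.
From now on, all data are real.

\subsection{Elliptic properties}

Let $\mc M:=\R\times\Omega$ and $\Sigma:=\R\times\Gamma$, with points $z=(s,x)$.
We regard $y$, $X$, $V_y$ as independent of $s$, and we study
\begin{equation}\label{eq.ell}
\nabla\cdot(y^a\nabla\phi)+y^a(X\cdot\nabla\phi+V_y\phi)=0,\qquad\nabla=\nabla_{s,x}.
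\end{equation}
A \emph{solution} on a relatively open set $\mc O\subseteq\bar{\mc M}$ is a real distributional solution on $\mc O\cap\mc M$ such that $y^a(\phi^2+|\nabla\phi|^2)$ is integrable on compact subsets of $\mc O$.
By the density argument of Lemma \ref{L.hardy}, test functions need not vanish on $\Sigma$. We write
\[
B_r(z):=\{z'\in\bar{\mc M}:|z'-z|<r\},\qquad m(z,r):=\sup_{B_r(z)}|\phi|,\qquad D:=n+1+a,
\]
and, for $z$ near $\Sigma$, we let $\hat z$ be the nearest point of $\Sigma$.

Solutions lie in $W^{2,p}_{\mathrm{loc}}(\mc O\cap\mc M)$ for all $p<\infty$.
If $r\leq\frac12d_\Gamma(z)$, the standard interior estimates \cite{GT} give, after rescaling,
\begin{align}
\sup_{B_{r/2}(z)}(\phi^2+r^2|\nabla\phi|^2)&\lesssim r^{-n-1}\int_{B_r(z)}\phi^2,\label{eq.int1}\\
|\nabla\phi(z)|^2&\lesssim r^{-n-1}\int_{B_r(z)}|\nabla\phi|^2+m(z,r)^2.\label{eq.int2}
\end{align}
(For \eqref{eq.int2}, subtract the mean of $\phi$ and treat $V_y\phi$ as a source.)

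Given $z_0\in\Sigma$, choose Euclidean coordinates with $z_0=0$ and $\nabla y(0)=e_{n+1}$.
The \emph{chart at $z_0$} is the map $z\mapsto(\xi,y):=(z^1,\dots,z^n,y(z))$.
Its differential is $I+O(|z|)$, and it turns \eqref{eq.ell} into
\begin{equation}\label{eq.chart}
\nabla\cdot(y^aG\nabla\phi)+y^a(\tilde X\cdot\nabla\phi+\tilde V\phi)=0,\qquad G=I+O(|\xi|+y),\quad|\tilde X|+y|\tilde V|\lesssim1.
\end{equation}
Let $\HB_r:=\{|\xi|^2+y^2<r^2,\ y\geq0\}$.
The \emph{model equation} is $\nabla\cdot(y^a\nabla\phi)=0$.
For $\psi$ compactly supported in $\{y\geq0\}$, we have
\begin{equation}\label{eq.sob}
a\int y^{a-1}|\psi|\leq\int y^a|\partial_y\psi|,\qquad
\Big(\int y^a|\psi|^{\frac{2D}{D-2}}\Big)^{\frac{D-2}{D}}\lesssim\int y^a|\nabla\psi|^2.
\end{equation}
The first is an integration by parts.
The second is the Sobolev inequality with a monomial weight \cite[Theorem 1.3]{CR}, whose constant is locally bounded in $a\geq1$.

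\begin{lemma}\label{L.moser}
If $z_0\in\Sigma$, $r\leq r_0$, and $\phi$ is a solution on $B_{2r}(z_0)$, then
\begin{equation}\label{eq.moser}
m(z_0,r)^2+r^{2-D}\int_{B_r(z_0)}y^a|\nabla\phi|^2\lesssim r^{-D}\int_{B_{2r}(z_0)}y^a\phi^2.
\end{equation}
The same holds for the model equation on half-balls of any radius.
\end{lemma}

\begin{proof}
Test \eqref{eq.chart} with $\eta^2|\phi|^{p-2}\phi$, truncated in the usual way, where $p\geq2$ and $\eta$ is a cutoff.
Put $w:=\eta|\phi|^{p/2}$.
The zero-order term is handled by the first part of \eqref{eq.sob}, which gives $\int y^{a-1}w^2\leq2\int y^a|w||\nabla w|$.
Young's inequality then yields
\[
\int y^a|\nabla w|^2\lesssim p^2\int y^a(\eta^2+|\nabla\eta|^2)|\phi|^p.
\]
The case $p=2$ bounds the gradient term in \eqref{eq.moser}.
Moser's iteration \cite[Section 8.6]{GT}, with the second part of \eqref{eq.sob}, bounds the supremum.
\end{proof}

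\begin{lemma}\label{L.model}
A solution $\phi$ of the model equation on $\HB_1$ is locally Lipschitz, and
\begin{equation}\label{eq.model}
\sup_{\HB_{1/2}}|\nabla\phi|^2\lesssim\int_{\HB_1}y^a|\nabla\phi|^2.
\end{equation}
If $\phi$ vanishes on a subset of $\{y=0\}$ of positive $n$-dimensional measure, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
Difference quotients and \eqref{eq.moser} show that every $\partial_\xi^\beta\phi$ is again a solution.
By \eqref{eq.moser} and \eqref{eq.int1}, we have $|\nabla_\xi\phi(z)|\lesssim r^{-1}m(z,r)$ whenever $B_r(z)\subseteq\HB_1$.
Iterating with radii comparable to $|\beta|^{-1}$, we find, on each compact $\mc K\subseteq\HB_1$,
\begin{equation}\label{eq.analytic}
|\partial_\xi^\beta\phi|\leq C_{\mc K,\phi}\,(C_{\mc K}|\beta|)^{|\beta|}.
\end{equation}
Since $\partial_y(y^a\partial_y\phi)=-y^a\Delta_\xi\phi$, the function $y^a\partial_y\phi$ has a limit as $y\searrow0$.
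This limit is zero, because $\phi$ is locally bounded and $a\geq1$. Thus,
\begin{equation}\label{eq.volterra}
|\partial_y\phi(\xi,y)|\leq\int_0^y|\Delta_\xi\phi(\xi,t)|\,dt,
\end{equation}
and likewise for each $\partial^\beta_\xi\phi$.
So all these functions are locally Lipschitz up to $y=0$.
Applying \eqref{eq.moser} and \eqref{eq.int1} to $\nabla_\xi\phi$, we bound $\nabla_\xi\phi$ on $\HB_{3/4}$ and then $\Delta_\xi\phi$ on $\HB_{1/2}$.
Together with \eqref{eq.volterra}, this proves \eqref{eq.model}.

By \eqref{eq.analytic}, $\phi(\cdot,0)$ is real-analytic.
If it vanishes on a set of positive measure, then all the $\Delta_\xi^k\phi$ vanish on $\{y=0\}$.
Iterating \eqref{eq.volterra}, we obtain on $\HB_{1/2}$ that
\[
|\phi(\xi,y)|\leq\frac{y^{2k}}{(2k)!}\sup_{\HB_{1/2}}|\Delta_\xi^k\phi|\leq C_\phi(Cy)^{2k}.
\]
Hence $\phi$ vanishes there for small $y$.
As $\phi$ is real-analytic in $\{y>0\}$, it vanishes identically.
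\end{proof}

\begin{proposition}\label{P.grad}
If $z_0\in\Sigma$, $r\leq r_0$, and $\phi$ is a solution on $B_{2r}(z_0)$, then
\begin{equation}\label{eq.grad}
|\nabla\phi|\lesssim r^{-3/4}y^{-1/4}m(z_0,2r)\qquad\text{on }B_{7r/4}(z_0).
\end{equation}
In particular, solutions are H\"older continuous up to $\Sigma$.
\end{proposition}

\begin{proof}
Normalize $m(z_0,2r)=1$, and let $z\in B_{7r/4}(z_0)$.
By \eqref{eq.int1}, we may assume $y(z)\leq r/100$.
In the chart at $\hat z$, set $\mc E(t):=\int_{\HB_t}y^a|\nabla\phi|^2$ for $t\leq r/20$.
Then $\mc E(r/20)\lesssim r^{D-2}$ by \eqref{eq.moser}.

Let $\psi$ be the orthogonal projection of $\phi$, for the product $\int_{\HB_t}y^a\nabla\phi\cdot\nabla\psi$, onto the closure of $C^1_0(\HB_t)$ (whose elements need not vanish on $y=0$).
Then $\phi-\psi$ solves the model equation and has energy at most $\mc E(t)$.
Test \eqref{eq.chart} with $\psi$, and use \eqref{eq.sob} and the Poincar\'e inequality in $\xi^1$:
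\[
\int y^a|\nabla\psi|^2=\int y^a\nabla\phi\cdot\nabla\psi\lesssim\big(t\,\mc E(t)^{1/2}+t^{D/2}\big)\Big(\int y^a|\nabla\psi|^2\Big)^{1/2}.
\]
Combining this with \eqref{eq.model}, we get
\[
\mc E(\lambda t)\leq C(\lambda^D+t^2)\mc E(t)+Ct^D,\qquad0<\lambda\leq\tfrac12.
\]
Fix $\lambda$ and then $r_0$ so that $C(\lambda^D+r_0^2)\leq\frac12\lambda^{D-1/2}$.
Iteration gives $\mc E(t)\lesssim t^{D-1/2}r^{-3/2}$.
Taking $t=2y(z)$ and applying \eqref{eq.int2} on $B_{y(z)/2}(z)$ proves \eqref{eq.grad}.
\end{proof}

\subsection{The Neumann trace}

Let $\phi(\zeta):=e^{\zeta L}\phi_0$ and $0<t\leq1$. We define the \emph{lift}
\begin{equation}\label{eq.lift}
U_t(s):=\sum_{k\geq0}\frac{(-s^2)^k}{(2k)!}\,\partial_t^k\phi(t),\qquad s\in\R.
\end{equation}
Suppose $\phi$ is holomorphic near $\{|\zeta-t|\leq t/4\}$ with values in a Banach space, on which $\mf p$ is a continuous seminorm.
By Cauchy's estimates and $(2k)!\geq(k!)^2$, the series converges in that space, and
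\begin{equation}\label{eq.liftbd}
\mf p(U_t(s))\leq e^{4s^2/t}\max_{|\zeta-t|=t/4}\mf p(\phi(\zeta)).
\end{equation}
This applies to $\mc H$ and to the domain of $L$.
Since $\partial_t\phi=L\phi$, we have $\partial_s^2U_t+LU_t=0$.
Hence $U_t$ is a solution of \eqref{eq.ell} on $\bar{\mc M}$, with $U_t(0)=\phi(t)$.

\begin{proposition}\label{P.trace}
For $\phi_0\in\mc H$ and $0<t\leq1$, the following hold.
\begin{itemize}
\item $\phi$ is holomorphic with values in $C^0(\bar\Omega)$ on $\{|\zeta-t|<\frac34t\}$, and
\begin{equation}\label{eq.sup}
\sup_{(-3,3)\times\bar\Omega}|U_t|+\sup_{|\zeta-t|<3t/4}\|\phi(\zeta)\|_{C^0(\bar\Omega)}\leq e^{C/t}\|\phi_0\|.
\end{equation}
\item If $\phi_0=0$ on $\{y<3\epsilon\}$, where $0<3\epsilon\leq d_0$, then for some $C_\epsilon,c_\epsilon>0$,
\begin{equation}\label{eq.offdiag}
\sup_\Gamma|\phi(t)|\leq C_\epsilon e^{-c_\epsilon/t}\|\phi_0\|.
\end{equation}
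\end{itemize}
Moreover, the function $u$ in \eqref{eq.u} satisfies, for $t<T$,
\begin{equation}\label{eq.N}
\mc D_\sigma u(t)=0,\qquad\mc N_\sigma u(t)=c_\sigma\,\phi(T-t)|_\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq.davies} and \eqref{eq.liftbd}, $\|U_t(s)\|\lesssim e^{4s^2/t}\|\phi_0\|$.
Then \eqref{eq.int1} and \eqref{eq.moser} give the bound for $U_t$.
With Proposition \ref{P.grad}, it follows that $e^{tL}$ maps $\mc H$ to $C^0(\bar\Omega)$ with norm at most $e^{C/t}$.
Now write $\phi(\zeta)=e^{tL/10}e^{(\zeta-t/10)L}\phi_0$, and note that $|\arg(\zeta-t/10)|\leq\arcsin\frac56<\frac\pi3$.
This proves the first point.

For the second, apply \eqref{eq.davies} with $\psi=\lambda(3\epsilon-y)_+$, where $\lambda$ is a small multiple of $\epsilon/t$.
Then \eqref{eq.liftbd} gives
\[
\|\mathbf 1_{\{y<2\epsilon\}}U_t(s)\|\lesssim e^{(4s^2-c\epsilon^2)/t}\|\phi_0\|.
\]
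Applying \eqref{eq.moser} at the points of $\{0\}\times\Gamma$, with $r$ a small multiple of $\epsilon$, yields \eqref{eq.offdiag}.

Finally, near $\Gamma$ we have $y^{2\kappa}\nabla y\cdot\nabla(y^{-\kappa}u)=(1-2\kappa)\phi+y\nabla y\cdot\nabla\phi$.
The last term tends to zero by \eqref{eq.grad}, so \eqref{eq.N} follows from the continuity of $\phi$.
\end{proof}

\subsection{Dual solutions}

If $u$ solves Problem (O) and $v$ has the asymptotics of Definition \ref{def.traces}, then $v\,\partial_yu-u\,\partial_yv$ tends to $\mc D_\sigma v\,\mc N_\sigma u$ at $\Gamma$, also when $\sigma=\frac14$.
Green's formula thus leads to the following definition.

\begin{definition}\label{def.dual}
Let $v_0\in L^2(\Omega)$ (or $v_0\in H^{-1}(\Omega)$, if $\sigma<\frac14$), and let $v_d\in L^1((0,T)\times\Gamma)$.
The solution of Problem (C) is the family $v(T')\in L^2_{\mathrm{loc}}(\Omega)$, $0<T'\leq T$, such that
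\begin{equation}\label{eq.dual}
\int_\Omega v(T')\,u_{T'}=\int_\Omega v_0\,u(0)+\int_{(0,T')\times\Gamma}v_d\,\mc N_\sigma u
\end{equation}
for all compactly supported $u_{T'}\in L^2(\Omega)$.
Here $u$ solves Problem (O) on $(0,T')$ with final data $u_{T'}$.
\end{definition}

By \eqref{eq.offdiag} and \eqref{eq.N}, the right-hand side of \eqref{eq.dual} is bounded in $u_{T'}\in L^2(\mc K)$ for each compact $\mc K\subseteq\Omega$.
(For $H^{-1}$-data, note that $e^{T'L}$ maps $\mc H$ to $\mc V$.)
So $v$ exists and is unique.
Differentiating \eqref{eq.dual} in $T'$, with fixed final data in $C_0^\infty(\Omega)$, shows that $v$ solves \eqref{eq.0} in distributions.

\begin{remark}
For $-\frac34<\sigma<\frac14$, the transposition solutions of \cite[Section 2.5]{SV} satisfy \eqref{eq.dual}, up to the sign of the boundary term.
Changing this sign replaces $v_d$ by $-v_d$ and affects none of our statements.
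\end{remark}

\section{The Local Carleman Estimate}\label{S.carleman}

Fix $z_0\in\Sigma$ and $R\leq r_0$.
We translate $z_0$ to the origin and dilate by $R^{-1}$, still writing $y$ for the distance to the boundary.
On $B_2:=B_2(0)$, we then have $|\nabla y|=1$ and $|\nabla^2y|\lesssim1$.
Equation \eqref{eq.ell} reads $P\phi=0$, where $P-\Delta$ is a first-order operator with
\begin{equation}\label{eq.P}
|P\phi-\Delta\phi|\lesssim y^{-1}|\nabla\phi|+y^{-2}|\phi|.
\end{equation}
These bounds are uniform in $z_0$ and $R$.

\begin{definition}\label{def.weight}
For $\Lambda\geq1$, $\tau>0$, and $0<\delta\leq\frac1{16}$, we set $h:=8\Lambda/\tau$ and
\[
F:=f_\pm(y)-\delta\tau|z|^2,\qquad f_\pm(y):=\pm\tau y+\tfrac12\Lambda\tau y^2-\Lambda\log(y/h).
\]
We also write $g:=f''_\pm(y)=\Lambda(\tau+y^{-2})$ and $\mc U:=B_1\cap\{h<y<(8\Lambda)^{-1}\}$.
\end{definition}

\subsection{The estimate outside the boundary layer}

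\begin{theorem}[Local Carleman estimate]\label{T.carleman}
There are $\Lambda,C$, depending only on $\Omega$ and $M$, such that for either sign, all $\tau$ and $\delta$ as above, and all $\phi\in H^2$ compactly supported in $\mc U$,
\begin{equation}\label{eq.carleman}
\tau^2\int g\,e^{2F}\phi^2\leq C\int e^{2F}|P\phi|^2.
\end{equation}
\end{theorem}

\begin{proof}
Constants in this proof do not depend on $\Lambda$.
We may assume $\mc U\neq\emptyset$, so that $\tau>64\Lambda^2$.
On $\mc U$, we have $|f'_\pm\mp\tau|\leq\tau/8$, and therefore
\begin{equation}\label{eq.weight}
\begin{gathered}
|\nabla F\mp\tau\nabla y|\leq\tfrac14\tau,\qquad\nabla^2F=g\,\nabla y\otimes\nabla y+O(g/\Lambda),\\
y^{-1}\leq\tau,\qquad y^{-2}\leq g/\Lambda,\qquad g\leq\tau^2/\Lambda,\qquad|\nabla g|\leq\tau g/\Lambda.
\end{gathered}
\end{equation}
Put $\psi:=e^F\phi$, and define
\[
S_1:=\Delta\psi+|\nabla F|^2\psi,\qquad S_2:=-2\nabla F\cdot\nabla\psi-\tfrac32g\psi,\qquad k:=\tfrac32g-\Delta F.
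\]
Then $e^F\Delta\phi=S_1+S_2+k\psi$ and $k=\frac12g+O(g/\Lambda)$.
Integrating by parts,
\begin{align*}
\int S_1S_2&=\int\big[2\nabla^2F(\nabla\psi,\nabla\psi)+k|\nabla\psi|^2+\tfrac32\psi\nabla g\cdot\nabla\psi\big]\\
&\qquad+\int\big[2\nabla^2F(\nabla F,\nabla F)-k|\nabla F|^2\big]\psi^2.
\end{align*}
Only two derivatives of $y$ occur here.
By \eqref{eq.weight}, $|\nabla y\cdot\nabla F|\geq\frac34\tau$ and $|\nabla F|\leq\frac54\tau$.
So the last bracket is at least $(\frac98-\frac{25}{32}-\frac C\Lambda)g\tau^2$.
For large $\Lambda$, we conclude that
\[
\int g(|\nabla\psi|^2+\tau^2\psi^2)\leq4\int S_1S_2\leq\int(S_1+S_2)^2.
\]
On the other hand, \eqref{eq.P} and \eqref{eq.weight} give
\[
(S_1+S_2)^2\leq2e^{2F}|P\phi|^2+C\Lambda^{-1}g(|\nabla\psi|^2+\tau^2\psi^2).
\]
The last term is absorbed once $\Lambda$ is large.
\end{proof}

We fix this $\Lambda$ from now on.

\subsection{Crossing the boundary layer}

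The next two statements are in the original variables.
The first is a soft estimate at small scales; compare \cite[Lemma 5.1]{LiW} in the nonsingular case.

\begin{lemma}\label{L.compact}
For all $\epsilon,\gamma>0$, there are $r_1,C_1>0$, depending only on $\Omega,M,\epsilon,\gamma$, such that the following holds.
If $z_0\in\Sigma$, $r\leq r_1$, $\phi$ is a bounded solution on $B_{2r}(z_0)$, and $S\subseteq\Sigma\cap B_r(z_0)$ is measurable with $|S|\geq\gamma r^n$, then
\[
m(z_0,r)\leq\epsilon\,m(z_0,2r)+C_1\sup_S|\phi|.
\]
\end{lemma}

\begin{proof}
Otherwise, there are points $z_k$, radii $r_k\to0$, sets $S_k$, and solutions $\phi_k$ (for possibly different coefficients with the same bound $M$) such that
\[
m(z_k,2r_k)=1,\qquad m(z_k,r_k)>\epsilon,\qquad\sup_{S_k}|\phi_k|\leq k^{-1}.
\]
Pass to the chart at $z_k$ and dilate by $r_k^{-1}$.
By \eqref{eq.grad}, $|\nabla\phi_k|\lesssim y^{-1/4}$ on $\HB_{3/2}$.
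Along a subsequence, the exponents $a_k$ converge, and $\phi_k$ converges uniformly on $\HB_{3/2}$ to some $\phi$ with $|\nabla\phi|\lesssim y^{-1/4}$ and $\sup|\phi|\geq\epsilon$.
In \eqref{eq.chart}, the rescaled $G-I$, $\tilde X$, and $y\tilde V$ are $O(r_k)$, so $\phi$ solves the model equation.

For each $\eta>0$, the set $\{|\phi(\cdot,0)|\leq\eta\}$ contains the rescaled $S_k$ for large $k$, so it has measure at least $\gamma/2$.
Hence the zero set of $\phi(\cdot,0)$ has positive measure.
This contradicts Lemma \ref{L.model}.
\end{proof}

\begin{proposition}\label{P.cross}
There are $c_1,\theta\in(0,1)$ such that for all $z_0\in\Sigma$, $R\leq r_0$, and bounded solutions $\phi$ on $B_{2R}(z_0)$, we have, for either sign,
\begin{equation}\label{eq.cross}
m(z_0,c_1R)\lesssim\varepsilon_\pm^{\,\theta}\,m(z_0,2R)^{1-\theta},
\end{equation}
where
\[
\varepsilon_-:=\sup_{B_{2R}(z_0)\cap\Sigma}|\phi|,\qquad\varepsilon_+:=\sup_{B_{2R}(z_0)\cap\{y\geq c_1R\}}|\phi|.
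\]
\end{proposition}

\begin{proof}
Dilate as above, and normalize $m(0,2)=1$.
Lemmas \ref{L.moser} and \ref{L.compact} remain valid in the new variables.
We use the weight $f_\pm$ to prove the estimate with $\varepsilon_\pm$.
The parameter $\delta$ is fixed in Step 3, and the implied constants in Steps 1 and 2 do not depend on it.
We take $\tau\geq\tau_0$, where $\tau_0$ is large in terms of all other parameters. Set
\[
\varrho:=\min\{(8\Lambda)^{-1},\delta/16\},\qquad\mc G:=B_{1/2}\cap\{2h\leq y\leq\varrho/2\},
\]
and require $c_1\leq\varrho/64$. Define
\begin{gather*}
\mc L:=\int_{\mc G}(h/y)^2e^{2F}\phi^2,\qquad
\mc I(r):=\int_{B_{1/2}\cap\{y<2h\}}e^{-2\delta\tau|z|^2}m(z,r)^2\,dz,\\
\mc R:=e^{-\tau\varrho/2}+e^\tau\varepsilon_\pm^2.
\end{gather*}

\emph{Step 1: the Carleman estimate.}
Let $\chi$ be a cutoff equal to $1$ on $\mc G$ and supported in $B_1\cap\{h<y<\varrho\}$, with $|\nabla^j\chi|\lesssim h^{-j}$ for $j\leq2$.
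Then $P(\chi\phi)=0$ on $\mc G$, and $|P(\chi\phi)(z)|\lesssim h^{-2}m(z,h/2)$ by \eqref{eq.int1}.
We split the rest of the support of $\chi$ into three parts.
\begin{itemize}
\item Where $|z|<\frac12$ and $h<y<2h$, we have $|f_\pm|\lesssim1$.
\item Where $|z|\geq\frac12$, we have $2F\leq\frac{17}8\tau\varrho-\frac12\delta\tau\leq-\frac12\tau\varrho$.
\item Where $y\geq\varrho/2$, we have $2f_-\leq-\frac12\tau\varrho$, $2f_+\leq\tau$, and $m(z,h/2)\leq\varepsilon_+$.
\end{itemize}
Since $\tau^2g\geq h^{-4}(h/y)^2$, applying \eqref{eq.carleman} to $\chi\phi$ gives
\begin{equation}\label{eq.step1}
\mc L\lesssim\mc I(2h)+\mc R.
\end{equation}

\emph{Step 2: averaging over the layer.}
Let $2h\leq r\leq\varrho/8$.
For $z\in B_{1/2}$ with $y(z)<2h$, \eqref{eq.moser} gives
\[
m(z,r)^2\leq m(\hat z,2r)^2\lesssim r^{-n-1}\int_{B_{5r}(z)\cap\{y<4r\}}\phi^2.
\]
On $B_{5r}(z)$, the function $2\delta\tau|\cdot|^2$ differs from its value at $z$ by at most $20\delta\tau r$.
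Also, a ball of radius $5r$ meets $\{y<2h\}$ in a set of volume $O(hr^n)$.
By Fubini's theorem,
\[
\mc I(r)\lesssim\frac hr\,e^{20\delta\tau r}\int_{B_1\cap\{y<4r\}}e^{-2\delta\tau|z|^2}\phi^2.
\]
Separating the regions $|z|\geq\frac12$ and $y<2h$, we obtain
\begin{equation}\label{eq.step2}
\mc I(r)\lesssim\frac hr\,e^{20\delta\tau r}\Big(\mc I(2h)+\mc R+\int_{\mc G\cap\{y<4r\}}e^{-2\delta\tau|z|^2}\phi^2\Big).
\end{equation}

\emph{Step 3: absorption.}
We claim that $\mc I(2h)\lesssim\mc R$.

For the minus sign, take $\delta=\frac1{16}$.
Since $(h/y)^2e^{2f_-}\gtrsim1$ for $2h\leq y\leq40h$, \eqref{eq.step1} and \eqref{eq.step2} give $\mc I(10h)\leq C(\mc I(2h)+\mc R)$.
Apply Lemma \ref{L.compact} at $\hat z$, with radius $4h$ and $S=\Sigma\cap B_{4h}(\hat z)$.
For $y(z)<2h$ and $\tau_0$ large in terms of $\epsilon$, it gives
\[
m(z,2h)\leq\epsilon\,m(z,10h)+C_\epsilon\,\varepsilon_-.
\]
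Hence $\mc I(2h)\leq C\epsilon^2\,\mc I(2h)+C_\epsilon\mc R$, and we fix $\epsilon$ small.

For the plus sign, take $\delta=1/N$ and $r=Nh$ with $N\geq16$, so that $\delta\tau r=8\Lambda$.
On $\mc G$, we have $f_+\geq\Lambda(8y/h-\log(y/h))\geq\log(y/h)$.
So the integral in \eqref{eq.step2} is at most $\mc L$, and
\[
\mc I(2h)\leq\mc I(Nh)\leq CN^{-1}(\mc I(2h)+\mc R),
\]
with $C$ independent of $N$. We fix $N$ large.

\emph{Step 4: conclusion.}
We now have $\mc I(2h)+\mc L\lesssim\mc R$.
Let $\eta:=\varrho/32$.
On $B_\eta\cap\{y\geq h\}$, we have $F\geq-2\tau\eta$ and $h/y\geq\tau^{-1}$. Therefore,
\[
\int_{B_\eta}\phi^2\lesssim\tau^2e^{4\tau\eta}\mc R\lesssim e^{-\tau\varrho/4}+e^{2\tau}\varepsilon_\pm^2.
\]
Take $\tau=\tau_0+\frac12\log(1/\varepsilon_\pm)$, or let $\tau\to\infty$ if $\varepsilon_\pm=0$.
Then \eqref{eq.moser} gives \eqref{eq.cross}.
\end{proof}

\section{Unique continuation}\label{S.uc}

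This section proves the following quantitative unique continuation property.

\begin{theorem}[Propagation of smallness]\label{T.UC}
For each $\gamma>0$, there are $C>0$ and $\theta\in(0,1)$, depending only on $\Omega,M,\gamma$, such that the following holds.
If $\phi$ is a bounded solution of \eqref{eq.ell} on $(-3,3)\times\bar\Omega$, and $S\subseteq(-1,1)\times\Gamma$ is measurable with $|S|\geq\gamma$, then
\[
\sup_{[-1,1]\times\bar\Omega}|\phi|\leq C\Big(\sup_S|\phi|\Big)^\theta\Big(\sup_{(-3,3)\times\bar\Omega}|\phi|\Big)^{1-\theta}.
\]
\end{theorem}

\subsection{The doubling inequality}

\begin{proposition}\label{P.doubling}
Let $z_0\in\Sigma$ and $0<r\leq R\leq r_0$.
If $\phi$ is a bounded solution on $B_{32R}(z_0)$ with $m(z_0,R)>0$, then $m(z_0,r)>0$ and
\begin{equation}\label{eq.doubling}
\log\frac{m(z_0,2r)}{m(z_0,r)}\lesssim1+\log\frac{m(z_0,32R)}{m(z_0,R)}.
\end{equation}
\end{proposition}

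\begin{proof}
We take $z_0=0$ and work near this point.

\emph{Step 1: an adapted distance.}
The function $b:=z\cdot\nabla y-y$ satisfies $b(0)=0$ and $\nabla b=\nabla^2y\cdot z=O(|z|)$.
Let $\eta$ be a standard mollifier supported in the unit ball, and set
\[
\tilde b(z):=\int b\big(z+\tfrac12y(z)z'\big)\,\eta(z')\,dz',\qquad q:=|z|^2-2y\tilde b.
\]
As $y\leq|z|$, the usual bounds for mollifiers give
\[
|\tilde b|\lesssim|z|^2,\qquad|\tilde b-b|\lesssim y|z|,\qquad|\nabla\tilde b|\lesssim|z|,\qquad|\nabla^2\tilde b|\lesssim|z|/y.
\]
Thus $q=|z|^2+O(|z|^3)$, $\nabla q=2z+O(|z|^2)$, and $\nabla^2q=2I+O(|z|)$. Moreover,
\[
\nabla q\cdot\nabla y=2y+2(b-\tilde b)-2y\nabla\tilde b\cdot\nabla y=2y\,(1+O(|z|)).
\]
Define $\mu:=|\nabla q|^2/(4q)$ and $Z:=\nabla q/(2\mu)$.
Then $\mu=1+O(|z|)$, $|\nabla\mu|\lesssim1$, and
\begin{equation}\label{eq.Z}
\begin{gathered}
Z\cdot\nabla q=2q,\qquad\nabla Z=I+O(|z|),\\
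\nabla\cdot(y^aZ)=y^a(D+O(|z|)),\qquad\nabla\cdot(y^a\mu Z)=y^a\mu\,(D+O(|z|)).
\end{gathered}
\end{equation}
For $0<t\leq16R$, let $w:=(t^2-q)_+$, write $Z\phi:=Z\cdot\nabla\phi$, and set
\begin{align*}
H(t)&:=\int y^a\mu\,\phi^2w,&\mc E(t)&:=\int y^a|\nabla\phi|^2w^2,\\
I(t)&:=\int y^a\mu\,\phi\,Z\phi\,w,&J(t)&:=\int y^a\mu\,(Z\phi)^2w.
\end{align*}
Note that $H'=2t\int_{\{q<t^2\}}y^a\mu\phi^2$ and $\mc E'=4t\int y^a|\nabla\phi|^2w$.

\emph{Step 2: the lower-order terms.}
Let $\mc F:=X\cdot\nabla\phi+V_y\phi$. We claim that
\begin{equation}\label{eq.errors}
\int y^a|\mc F||\phi|w^2\lesssim tH,\qquad\int y^a|\mc F||\nabla\phi|w^2\lesssim tH'.
\end{equation}
Hardy's inequality does not give the second bound when $a=1$, so we argue locally.
If $B_{24\ell}(z)\subseteq B_{32R}(0)$ and $\ell\lesssim R$, then
\begin{equation}\label{eq.local}
\int_{B_\ell(z)}y^a|\mc F|\,(|\phi|+\ell|\nabla\phi|)\lesssim\ell^{-1}\int_{B_{24\ell}(z)}y^a\phi^2.
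\end{equation}
Indeed, if $y(z)\geq4\ell$, this follows from \eqref{eq.int1}.
Otherwise, $B_\ell(z)\subseteq B_{5\ell}(\hat z)$, and by \eqref{eq.grad} the integrand is at most $Cy^{a-1}(\ell/y)^{1/4}m(\hat z,10\ell)^2$.
Its integral is $O(\ell^{D-1}m(\hat z,10\ell)^2)$, and \eqref{eq.moser} gives \eqref{eq.local}.

Now $w$ has Lipschitz constant $O(t)$.
So if $\ell(z):=w(z)/(C't)$ with $C'$ large, then $\frac12w(z)\leq w\leq2w(z)$ on $B_{24\ell(z)}(z)$.
By Vitali's lemma, we can cover $\{q<t^2\}$ by balls $B_{\ell(z_j)}(z_j)$ whose $24$-fold dilates have bounded overlap.
Multiply \eqref{eq.local} by $w(z_j)^2$, or by $w(z_j)^2/\ell(z_j)$, and sum over $j$.
This gives the two bounds in \eqref{eq.errors}.

\emph{Step 3: almost monotonicity.}
We integrate over $\{y>\epsilon\}$ the divergences of
\[
y^a\mu\phi^2wZ,\qquad y^aw^2\phi\nabla\phi,\qquad y^aw^2\big(|\nabla\phi|^2Z-2Z\phi\,\nabla\phi\big).
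\]
By \eqref{eq.grad}, the boundary terms are $O(\epsilon^{a-1/2})$ and vanish as $\epsilon\searrow0$.
We use $\nabla\cdot(y^a\nabla\phi)=-y^a\mc F$, $\nabla w=-2\mu Z$ and $q=t^2-w$ on $\{w>0\}$, \eqref{eq.Z}, and \eqref{eq.errors}.
The three resulting identities are
\begin{align*}
tH'&=(D+2+O(t))H+2I,\\
4I&=\mc E+O(t)H,\\
t\mc E'&=(D+2+O(t))\mc E+8J+O(t^2H').
\end{align*}
Where $H>0$, let $\mf n:=1+\mc E/H$.
The first two identities give $tH'/H\simeq\mf n$ and $|I|\lesssim\mf nH$.
Since $JH\geq I^2$, the three together give
\[
t\mf n'\geq\frac{8JH-2I\mc E}{H^2}-Ct\mf n\geq\frac{2I(4I-\mc E)}{H^2}-Ct\mf n\geq-C't\mf n.
\]
Hence $e^{C't}\mf n(t)$ is nondecreasing.

\emph{Step 4: conclusion.}
By \eqref{eq.moser},
\[
t^{D+2}m(0,t/4)^2\lesssim H(t)\lesssim t^{D+2}m(0,2t)^2.
\]
Thus $H(8R)>0$.
As $tH'/H\lesssim\mf n(8R)$ for $t\leq8R$, the function $H$ never vanishes. Finally,
\[
\log\frac{H(8r)}{H(r/2)}\lesssim\mf n(8R)\lesssim\log\frac{H(16R)}{H(8R)},
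\]
and \eqref{eq.doubling} follows from the last two displays.
\end{proof}

\subsection{A Remez inequality on the boundary}

Locally, $\Sigma$ is a graph of slope at most $1$ over a tangent plane.
A \emph{cube} $Q$ is the part of such a graph above a small half-open cube of side $\ell$, and its \emph{center} $z_Q\in\Sigma$ lies above the center of that cube.
We measure subsets of $Q$ by their projections, which is equivalent to using surface measure.
Setting $r(Q):=2\sqrt n\,\ell$, we have
\[
\Sigma\cap B_{\ell/2}(z_Q)\subseteq Q\subseteq B_{r(Q)}(z),\qquad z\in Q.
\]
We write $m(Q):=m(z_Q,r(Q))$.

\begin{proposition}\label{P.remez}
For each $\gamma>0$, there are $r_2,C_2>0$, depending only on $\Omega,M,\gamma$, such that the following holds.
Let $Q_0$ be a cube with $r(Q_0)\leq r_2$, and let $\phi$ be a solution on $B_{65r(Q_0)}(z_{Q_0})$ with $|\phi|\leq1$.
If $S\subseteq Q_0$ is measurable with $|S|\geq\gamma|Q_0|$, then
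\[
m(Q_0)^{C_2}\leq C_2\sup_S|\phi|.
\]
\end{proposition}

\begin{proof}
We follow the strategy of \cite{Logunov,LM}, with centers restricted to $\Sigma$.
We may assume $m(Q_0)>0$.
For a cube $Q\subseteq Q_0$, define
\[
N(Q):=\sup\Big\{\log\frac{m(z,2r)}{m(z,r)}:z\in Q,\ 0<r\leq r(Q)\Big\}.
\]
This is monotone under inclusion.
Proposition \ref{P.doubling}, with $R=2r(Q_0)$, gives
\begin{equation}\label{eq.N0}
N(Q_0)\lesssim1+\log\frac1{m(Q_0)}.
\end{equation}
Let $j$ be a large integer.
The \emph{children} of $Q$ are the $32^{jn}$ cubes obtained by dividing each side into $32^j$ equal parts.
For a child $Q'$ of $Q$, we have
\begin{equation}\label{eq.child}
m(Q)\leq m(z_{Q'},2r(Q))\leq e^{(5j+1)N(Q)}m(Q').
\end{equation}

\emph{Step 1.}
We claim there are $j$ and $N_*\geq1$, depending only on $\Omega$ and $M$, such that every $Q$ with $N:=N(Q)>N_*$ has a child $Q'$ with $N(Q')\leq N/2$.

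Let $\ell$ be the side of $Q$.
Apply \eqref{eq.cross} at $z_Q$, with the minus sign and $R=\ell/4$:
\[
e^{-CN}m(Q)\leq m(z_Q,c_1R)\lesssim\Big(\sup_Q|\phi|\Big)^\theta m(Q)^{1-\theta}.
\]
So there is $z_*\in Q$ with $|\phi(z_*)|\geq e^{-CN}m(Q)$.
Let $Q'$ be the child containing $z_*$.
For every $z\in Q'$,
\[
m(z,r(Q))\leq m(z_Q,2r(Q))\leq e^Nm(Q)\leq e^{CN}m(z,r(Q')),
\]
where $C$ does not depend on $j$.
Hence one of the radii $R'=32^ir(Q')$, $0\leq i<j$, satisfies $m(z,32R')\leq e^{CN/j}m(z,R')$.
Proposition \ref{P.doubling} then gives $N(Q')\leq C(1+N/j)$.
This is at most $N/2$ if $j$ and $N_*$ are large.

\emph{Step 2.}
For $z\in Q_0$, let $Q_i(z)$ be the descendant of $Q_0$ of generation $i$ that contains $z$.
Put $N_i(z):=N(Q_i(z))$ if this number exceeds $N_*$, and $N_i(z):=0$ otherwise.
Then $N_{i+1}\leq N_i$, and by Step 1,
\[
\int_{Q_0}N_{i+1}\leq\big(1-\tfrac12\,32^{-jn}\big)\int_{Q_0}N_i.
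\]
So $\sum_iN_i$ has mean at most $CN(Q_0)$.
By Chebyshev's inequality, the set
\[
\mc A:=\Big\{z\in Q_0:\sum_iN_i(z)\leq2C\gamma^{-1}N(Q_0)\Big\}
\]
satisfies $|Q_0\setminus\mc A|\leq\frac12\gamma|Q_0|$, whence $|S\cap\mc A|\geq\frac12\gamma|Q_0|$.

For $z\in\mc A$, there is a first $i$ with $N_i(z)=0$.
The sum $\sum_kN_k$ is constant on the corresponding cube $Q_i(z)$, so $\mc A$ is a disjoint union of such cubes.
One of them, say $Q$, satisfies $|S\cap Q|\geq\frac12\gamma|Q|$.
We have $N(Q)\leq N_*$.
Applying \eqref{eq.child} along the ancestors of $Q$, we also have
\[
m(Q_0)\leq e^{CN(Q_0)/\gamma}\,m(Q).
\]

\emph{Step 3.}
Apply Lemma \ref{L.compact} at $z_Q$, with radius $r(Q)$, the set $S\cap Q$, and $\epsilon=\frac12e^{-N_*}$.
This is allowed if $r_2$ is small in terms of $\gamma$.
Since $m(z_Q,2r(Q))\leq e^{N_*}m(Q)$, we get $m(Q)\leq2C_1\sup_S|\phi|$.
Step 2 and \eqref{eq.N0} finish the proof.
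\end{proof}

\subsection{Proof of Theorem \ref{T.UC}}

Normalize $\sup|\phi|=1$, and let $\varepsilon:=\sup_S|\phi|$.
Here, constants may depend on $\gamma$.
Call $\phi$ \emph{small} on a set if $|\phi|\leq C\varepsilon^\theta$ there, for some such constants $C,\theta>0$.

Cover $[-1,1]\times\Gamma$ by a fixed finite family of cubes.
In one of them, $S$ has density bounded below in terms of $\gamma$.
Subdividing, we find a cube $Q_0$ with the same density bound and with $r(Q_0)\simeq r_2$, to which Proposition \ref{P.remez} applies.
So $\phi$ is small on $B_{r(Q_0)}(z_{Q_0})$.
This set contains a ball whose radius and distance to $\Sigma$ are bounded below.

On compact subsets of $(-3,3)\times\Omega$, we have $|\Delta\phi|\leq C(|\nabla\phi|+|\phi|)$.
The classical three-ball inequality (see, e.g., \cite{LRL}) then gives
\[
m(z,2r)\leq C\,m(z,r)^\theta\,m(z,4r)^{1-\theta}
\]
for balls $B_{4r}(z)$ in such a subset.
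Since $\Omega$ is connected, a chain of a bounded number of balls shows that $\phi$ is small on $[-2,2]\times\{y\geq c_1r_0\}$.

Finally, apply \eqref{eq.cross}, with the plus sign and $R=r_0$, at every $z_0\in[-1,1]\times\Gamma$.
It shows that $\phi$ is also small on $[-1,1]\times\{y<c_1r_0\}$. \qed

\section{Null Control}\label{S.control}

The control results are dual to the following estimate.

\begin{theorem}[Observability]\label{T.obs}
Let $E\subseteq(0,T)\times\Gamma$ be measurable with $|E|>0$.
There is $C_E>0$, depending only on $\Omega,M,T,E$, such that every solution of Problem (O) with $u_T\in L^2(\Omega)$ satisfies
\begin{equation}\label{eq.obs}
c_\sigma\|u(0)\|_{L^2(\Omega)}\leq C_E\int_E|\mc N_\sigma u|.
\end{equation}
If $T\leq1$ and $E=(0,T)\times\omega$ with $|\omega|\geq\gamma$, we can take $C_E=e^{C/T}$, with $C$ depending only on $\Omega,M,\gamma$.
\end{theorem}

\subsection{Proof of Theorem \ref{T.obs}}

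We use a classical fact about holomorphic functions; compare \cite{AEWZ}.

\begin{lemma}\label{L.holo}
Let $\varphi$ be holomorphic on $\{|\zeta-1|<\frac34\}$ with $|\varphi|\leq1$, and let $\mc J\subseteq(\frac12,1)$ be measurable with $|\mc J|\geq\gamma$.
Then, with $C,\theta>0$ depending only on $\gamma$,
\[
\max_{|\zeta-1|\leq1/4}|\varphi|\leq C\Big(\int_{\mc J}|\varphi|\Big)^\theta.
\]
\end{lemma}

\begin{proof}
We have $|\varphi|\leq2\gamma^{-1}\int_{\mc J}|\varphi|$ on a subset of $\mc J$ of measure at least $\gamma/2$.
In the upper half-disc, this subset has harmonic measure at least $c\gamma$ at all points of a fixed small disc.
The two-constants theorem gives the bound on that disc.
Finitely many applications of Hadamard's three-circle theorem extend it to $\{|\zeta-1|\leq\frac14\}$.
\end{proof}

As before, let $\phi(t)=e^{tL}\phi_0$.

\begin{lemma}\label{L.interp}
Let $0<\ell\leq1$, and let $E'\subseteq(\ell/2,\ell)\times\Gamma$ be measurable with $|E'|\geq\gamma\ell$.
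Then, with $C>0$ and $\theta\in(0,1)$ depending only on $\Omega,M,\gamma$,
\[
\|\phi(\ell)\|\leq e^{C/\ell}\Big(\int_{E'}|\phi|\Big)^\theta\|\phi_0\|^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\phi_0\|=1$, and let $\varepsilon:=\int_{E'}|\phi|$ and $E'_x:=\{t:(t,x)\in E'\}$.
By Fubini's theorem, the set of $x\in\Gamma$ with $|E'_x|\geq\gamma\ell/(2|\Gamma|)$ has measure at least $\gamma$.
By Chebyshev's inequality, it has a subset $\omega'$ with $|\omega'|\geq\gamma/2$ on which
\[
\int_{E'_x}|\phi(t,x)|\,dt\leq2\varepsilon/\gamma.
\]
For $x\in\omega'$, \eqref{eq.sup} lets us apply Lemma \ref{L.holo} to $\zeta\mapsto e^{-C/\ell}\phi(\ell\zeta,x)$.
This gives $|\phi(\zeta,x)|\leq e^{C/\ell}\varepsilon^\theta$ for $|\zeta-\ell|\leq\ell/4$.

Now use \eqref{eq.liftbd} in $C^0(\bar\Omega)$, with the seminorm given by evaluation at $x$.
We obtain $|U_\ell|\leq e^{C/\ell}\varepsilon^\theta$ on $(-1,1)\times\omega'$.
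By Theorem \ref{T.UC} and \eqref{eq.sup}, the same bound, with other $C$ and $\theta$, holds on $[-1,1]\times\bar\Omega$.
Since $U_\ell(0)=\phi(\ell)$, we are done.
\end{proof}

By \eqref{eq.u} and \eqref{eq.N}, after reflecting $E$ in time, \eqref{eq.obs} becomes
\begin{equation}\label{eq.obs2}
\|\phi(T)\|\leq C_E\int_E|\phi|.
\end{equation}
Let $E_t:=\{x:(t,x)\in E\}$.
Choose a Lebesgue point $t_*\in(0,T)$ of $t\mapsto|E_t|$ with $|E_{t_*}|>0$.
Let $C,\theta$ be the constants of Lemma \ref{L.interp} for $\gamma=\frac14|E_{t_*}|$, and set
\[
A:=\frac{C+1}\theta,\qquad\beta:=\frac A{A+1},\qquad t_j:=t_*+\beta^j\rho,\qquad\ell_j:=t_j-t_{j+1}.
\]
If $\rho>0$ is small enough, then $t_0\leq T$, $\ell_0\leq1$, and the sets
\[
E^j:=E\cap\big((t_j-\tfrac12\ell_j,t_j)\times\Gamma\big)
\]
satisfy $|E^j|\geq\gamma\ell_j$ for all $j\geq0$.
Apply Lemma \ref{L.interp} starting from time $t_{j+1}$.
Young's inequality gives
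\[
\|\phi(t_j)\|\leq e^{-1/\ell_j}\|\phi(t_{j+1})\|+e^{A/\ell_j}\int_{E^j}|\phi|.
\]
Since $(A+1)/\ell_j=A/\ell_{j+1}$, this can be written as
\[
e^{-A/\ell_j}\|\phi(t_j)\|-e^{-A/\ell_{j+1}}\|\phi(t_{j+1})\|\leq\int_{E^j}|\phi|.
\]
The $E^j$ are disjoint and $\|\phi(t_j)\|$ is bounded.
Summing over $j$, we get
\[
\|\phi(t_0)\|\leq e^{A/\ell_0}\int_E|\phi|,
\]
and \eqref{eq.obs2} follows from \eqref{eq.davies}.

If $E=(0,T)\times\omega$ with $|\omega|\geq\gamma$ and $T\leq1$, we use Lemma \ref{L.interp} with $\gamma/2$, and we take $t_*=0$ and $\rho=T$.
Then $t_0=T$ and $\ell_0=T/(A+1)$, which gives $C_E=e^{A(A+1)/T}$. \qed

\subsection{Proof of Theorem \ref{T.null}}

Let $u$ range over the solutions of Problem (O) with compactly supported $u_T\in L^2(\Omega)$.
By \eqref{eq.offdiag}, their Neumann traces form a subspace of $L^1(E)$.
By \eqref{eq.obs}, the functional
\[
\mc N_\sigma u|_E\mapsto-\int_\Omega v_0\,u(0)
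\]
is well-defined on this subspace, with norm at most $c_\sigma^{-1}C_E\|v_0\|_{L^2(\Omega)}$.
By the Hahn--Banach theorem, it is represented by some $v_d\in L^\infty(E)$ obeying the same bound.
Extend $v_d$ by zero.
Then \eqref{eq.dual} gives $v(T)=0$.

Now let $\sigma<\frac14$.
Choose $t'>0$ such that $E\cap\{t>t'\}$ has positive measure.
Since $e^{t'L}:\mc H\to\mc V$ is bounded, Lemma \ref{L.hardy} and Theorem \ref{T.obs} on $(t',T)$ give
\[
\|u(0)\|_{H^1_0(\Omega)}\leq C'\|u(t')\|_{L^2(\Omega)}\leq C''\int_E|\mc N_\sigma u|,
\]
with $C',C''$ independent of $u$.
The same argument then applies to $v_0\in H^{-1}(\Omega)$. \qed

\subsection{Proof of Theorem \ref{T.cost}}

The preceding proof shows that $K(E)\leq c_\sigma^{-1}C_E$, so the upper bound follows from Theorem \ref{T.obs}.

For the lower bound, take a multiple $\phi_0$ of a fixed function in $C_0^\infty(\Omega)$, with $\|\phi_0\|=1$.
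Let $v_0=u_T:=y^{a/2}\phi_0$.
Since $\|L\phi_0\|\lesssim1$, we have $\int_\Omega v_0u(0)\geq\frac12$ for $T\leq T_0$.
If $v_d$ steers $v_0$ to zero, then \eqref{eq.dual}, \eqref{eq.N}, and \eqref{eq.offdiag} give
\[
\tfrac12\leq\int_{(0,T)\times\Gamma}|v_d||\mc N_\sigma u|\lesssim c_\sigma e^{-c/T}\|v_d\|_{L^\infty}.
\]
Decreasing $c$ and $T_0$ absorbs the implied constant. \qed

\subsection{Proof of Corollary \ref{C.approx}}

Shrinking $E$, we may assume it stays away from $t=T$.
For $v_d\in L^\infty(E)$, \eqref{eq.sup} shows that the right-hand side of \eqref{eq.dual}, with $T'=T$, is bounded in $u_T\in L^2(\Omega)$.
Hence $v(T)\in L^2(\Omega)$, and \eqref{eq.dual} holds for all $u_T\in L^2(\Omega)$.

By linearity, it suffices to show that the states reachable from $v_0=0$ are dense in $L^2(\Omega)$.
If $u_T$ is orthogonal to all of them, then $\mc N_\sigma u=0$ on $E$.
By \eqref{eq.obs}, $u(0)=0$, that is, $e^{TL}\phi_0=0$.
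Then $e^{tL}\phi_0=0$ for all $t\geq T$, and by analyticity for all $t>0$.
Therefore $u_T=0$. \qed

\end{document}
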